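# Sharp thresholds for excited random walks in ergodic environments, on the line and on strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an excited random walk with boundedly many cookies per site, of either sign, and mean total drift δ. We prove that in every stationary, ergodic, uniformly elliptic environment the walk is recurrent if and only if |δ| ≤ 1, and has zero speed if |δ| ≤ 2. Under a weak mixing condition, the speed is nonzero if and only if |δ| > 2. If ellipticity is not uniform, the recurrence criterion holds for |δ| ≠ 1 but can fail at δ = 1. For |δ| < 1 we obtain the quenched scaling limit. The proofs use neither branching processes nor monotonicity, and they also apply to strips and to walks with bounded jumps.

## 1. Introduction

### 1.1 Previous results

For nearest-neighbour walks on ℤ, Zerner [15] proved that the transience threshold is δ = 1 in stationary ergodic environments with nonnegative cookies. For bounded i.i.d. stacks of signed cookies, Kosygina and Zerner [9], extending Basdevant and Singh [3], proved that the walk is transient exactly when |δ| > 1 and has nonzero speed exactly when |δ| > 2. Dolgopyat and Kosygina [8] found the scaling limits in the recurrent i.i.d. case.

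Travers [14] extended both thresholds, and the transient limit laws, to uniformly ergodic Markov environments. Amir and Orenshtein [2] obtained the thresholds for environments left behind by earlier walkers. For general stationary ergodic environments with signed cookies, a zero–one law [1] and a law of large numbers [10] are known, but neither threshold. The recurrence question is recorded as open, even for bounded stacks, in [2] and [14]. It is known that the speed can vanish for arbitrarily large δ [11, 14].

Less is known beyond nearest-neighbour walks on ℤ, because the usual branching process is unavailable.

- On strips, Zerner [16] proved the recurrence criterion for i.i.d. nonnegative cookies. Dolgopyat [7] found the scaling limit for nonnegative cookies with δ < 1.
- For longer jumps, Davis and Peterson [6] proved the recurrence criterion for i.i.d. nonnegative cookies. They conjectured that it extends to ergodic environments, and that in the i.i.d. case the speed exists and is positive exactly when δ > 2. Special cases of the speed problem are treated in [5, 12].

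### 1.2 The model

Let $H$ be a finite set. The state space is $\mathbb Z\times H$. We call $\{x\}\times H$ *column* $x$, and write $\bar y$ for the column of a vertex $y$. Fix a translation-invariant Markov kernel $p$ and a real function $h$ such that:

- **(P1)** A $p$-step changes the column by at most one. Each vertex can be reached from every other vertex of its column by $p$-steps inside that column.
- **(P2)** $h(x+1,a)=h(x,a)+1$ and $\lfloor h(y)\rfloor=\bar y$. From every vertex, the increment of $h$ in one $p$-step has mean zero and positive variance.

These conditions imply that $p$ is irreducible and that each step changes $h$ by less than 2.

An environment $\omega$ assigns a probability measure $\omega(y,i,\cdot)$ to each vertex $y$ and each $i\ge1$. On its $i$-th visit to $y$, the walk $X$ jumps according to $\omega(y,i,\cdot)$. We assume throughout that:

- there is a constant $M$ with $\omega(y,i,\cdot)=p(y,\cdot)$ for all $i>M$;
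- $\omega$ is stationary and ergodic under the shift of columns;
- $\omega$ is *elliptic*: $\omega(y,i,\cdot)$ and $p(y,\cdot)$ have the same support.

The pairs $(y,i)$ with $i\le M$ are the *cookies*. Cookie $(y,i)$ is eaten at the $i$-th departure from $y$. It is *$\kappa$-elliptic* if $\kappa p(y,\cdot)\le\omega(y,i,\cdot)\le\kappa^{-1}p(y,\cdot)$. The environment is *uniformly elliptic* if all cookies are $\kappa$-elliptic for one constant $\kappa>0$. Put
$$d(y,i)=\sum_z\omega(y,i,z)\big(h(z)-h(y)\big),\qquad \delta_x=\sum_{\bar y=x}\sum_{i\le M}d(y,i),\qquad \delta=\mathbb E\,\delta_0 .$$

There are three main examples.

1. **The line.** Here $|H|=1$ and $p$ is simple random walk.
2. **Strips.** Here $H=\mathbb Z/L\mathbb Z$, $p$ is simple random walk and $h(y)=\bar y$. The parameter δ is the mean drift per column.
3. **Bounded jumps on ℤ.** Let $p$ be an irreducible mean-zero random walk with bounded steps. Take blocks of $R$ consecutive integers as columns, with $R$ large, and let $h(y)=y/R$. An environment ergodic for the unit shift has finitely many ergodic components for the shift by $R$, all translates of one another. For each of them δ is the mean drift per site, and the theorems apply to each.

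### 1.3 Results

We call the walk *recurrent* if it almost surely visits every vertex infinitely often. The starting vertex is arbitrary.

**Theorem 1 (recurrence and transience).**

(a) If $\delta>1$, then $\bar X_t\to+\infty$ a.s. If $\delta<-1$, then $\bar X_t\to-\infty$ a.s. If $|\delta|<1$, the walk is recurrent.

(b) If $|\delta|=1$ and the environment is uniformly elliptic, the walk is recurrent.

(c) There is a stationary, ergodic, elliptic environment on the line with $M=2$ and $\delta=1$ in which $X_t\to+\infty$ a.s.

**Theorem 2 (speed).** Suppose the environment is uniformly elliptic. Then $\bar X_t/t$ converges a.s. to a constant $v$.

(a) If $|\delta|\le2$, then $v=0$.

(b) If $\sum_n\mathbb P(\delta_1+\dots+\delta_n<bn)<\infty$ for some $b>2$, then $v>0$.

(c) If $(\delta_x)$ has summable strong mixing coefficients, then $v\ne0$ if and only if $|\delta|>2$.

**Theorem 3 (scaling limit).** Suppose $|\delta|<1$ and the variance in (P2) is a constant $\eta^2$, as in all three examples. Then for a.e. $\omega$, under the quenched law, $\bar X_{\lfloor n\,\cdot\rfloor}/(\eta\sqrt n)$ converges weakly to the solution of
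$$W_t=B_t+\delta\sup_{s\le t}W_s-\delta\inf_{s\le t}W_s,$$
where $B$ is standard Brownian motion.

Theorem 1 settles the recurrence question of [2, 14] for bounded elliptic stacks. Part (c) contrasts with both the i.i.d. case and the case of nonnegative cookies. Theorem 2(a) needs no mixing, even at δ = 2, while the examples in [11, 14] show that (b) needs some hypothesis beyond δ > 2.

On strips, the speed threshold and the recurrence criterion for signed cookies are, to my knowledge, new even when all stacks are identical. Both conjectures of Davis and Peterson follow for uniformly elliptic walks with bounded jumps. Their setting also allows unbounded jumps and weaker ellipticity, which we do not treat. Nor do we treat limit laws in the transient regime.

**Conventions.** We write $P^\omega,E^\omega$ for the quenched law and $\mathbb P,\mathbb E$ for the averaged law. The hitting time of column $x$ is $T_x$. Since $M$ may be increased, we assume $M\ge2$. The constant $D=2M|H|$ bounds the sum of $|d(y,i)|$ over a column. Unless stated otherwise, $c,C>0$ depend only on $p,h,M,\kappa$, and $\asymp$ means equality up to such factors.

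Let $d_t$ be the quenched conditional mean of $h(X_{t+1})-h(X_t)$, and put $\Delta_t=\sum_{s<t}d_s$. The martingale $h(X_t)-\Delta_t$ is the basic tool of [15, 16]. Our assumptions are preserved by reflection, which changes the sign of δ.

## 2. Gates

We use the standard construction by stacks of instructions (see, for example, [2, 9]). Given $\omega$, sample independent instructions $\xi(y,i)$ with laws $\omega(y,i,\cdot)$. The walk follows $\xi(y,i)$ at its $i$-th departure from $y$. The pair $(\omega,\xi)$ is stationary and ergodic, since it is a factor of the product of $\omega$ with an i.i.d. sequence.

Almost surely, every allowed step occurs infinitely often in every stack. Hence a walk either visits all vertices infinitely often or tends to $+\infty$ or to $-\infty$. It cannot escape in a direction that contains only finitely many cookies, because a martingale with bounded increments cannot tend to infinity.

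Fix an allowed step $u_0\to u_0'$ from column 0 to column 1. Fix also a spanning tree of column 0 made of allowed steps directed towards $u_0$. Translate these objects to every column. Call $x$ a **gate** if:

- the first instructions in column $x$ follow the tree and the step $u_x\to u'_x$;
- the walk started at $u_x'$, with all instructions unused, never visits column $x$.

A walk arriving at a gate from the left visits each of its vertices at most once, and then leaves it for good. Let $\beta=\mathbb P(0\text{ is a gate})$, and let $\beta^-$ be the same quantity for the reflected model. If $\beta>0$, gates have density $\beta$, so every walk that is unbounded to the right tends to $+\infty$.

Let $\omega^+$ be $\omega$ with the cookies in columns $\le0$ replaced by $p$. We use the same instructions for $\omega$ and $\omega^+$ in columns $\ge1$.

**Lemma 4.** Suppose $\beta=0$. Then a.s. the walk does not tend to $+\infty$. Moreover, there is a stationary ergodic sequence of finite variables $R_x$, each determined by the instructions in columns $\ge x$, with the following property: a walk started to the left of $x$ has eaten every cookie in column $x$ when it first reaches column $x+R_x$.

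*Proof.* Fix $\omega$ for which every column has quenched probability zero of being a gate. By ellipticity, eating finitely many cookies changes the law of the remaining instructions to an equivalent law.

Suppose that, after finitely many cookies are eaten, the walk from some $y$ in column $x$ has positive probability of never visiting column $x-1$. The walk from $u'_{x-1}$ can reach $y$ inside column $x$. By equivalence, it too has positive probability of avoiding column $x-1$. Thus $x-1$ is a gate with positive probability, a contradiction.

Now take any finite list of vertices in column $x$. Start walks from them one after another, using up instructions, and stop each on reaching column $x-1$. We have just shown that a.s. all these walks stop. This proves the first assertion.

If a vertex is left sufficiently often, each of its out-neighbours is visited as often as we wish. By (P1), there is therefore a finite $Q_x$, determined by the instructions in column $x$, such that a walk with $Q_x$ departures from vertices of that column has eaten all its cookies. There are finitely many lists of length $Q_x$. Let $x+R_x$ be the first column to the right of all the corresponding stopped walks. A walk that reaches this column has completed at least $Q_x$ visits to the region $\{\bar y\ge x\}$, as required. ∎

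In this situation the ergodic theorem gives
$$\#\{1\le x\le N:\ x+R_x>N\}=o(N)\quad\text{a.s. and in }L^1, \tag{1}$$
because for every $r$ the left side is at most $r+\#\{1\le x\le N:R_x>r\}$.

The next proposition follows Zerner's drift-counting argument [15, 16].

**Proposition 5.** If $\beta=0$, then $\delta\le1$.

*Proof.* Run the walk in $\omega^+$ from column 0. Then $T_N<\infty$ a.s., and $h(X_t)^+-\Delta_t$ is a submartingale that is bounded up to time $T_N$. Hence $\mathbb E\Delta_{T_N}\le N+1$. By Lemma 4 and (1), $\mathbb E\Delta_{T_N}=\delta N+o(N)$. ∎

## 3. A surgery lemma

The difficulty with signed cookies is that leaving cookies uneaten may help the walk. The following lemma controls this. It says that if a returning path leaves a column poorly visited, then at bounded cost the path could have turned back near that column.

The *weight* $\pi(\gamma)$ of a finite path $\gamma$ is the quenched probability of following it from its first vertex. The weight of a set of paths is the sum of their weights. Let $m=m(\gamma)$ be the largest column visited. Call a column **thin** for $\gamma$ if one of its vertices is visited at most $2M$ times.

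Suppose $\gamma$ starts and ends to the left of column $x$. Its *$x$-excursions* are the segments from an entrance into column $x$ from the left until the next visit to column $x-1$. A set $\Gamma$ of such paths is **$x$-saturated** if it is closed under replacing $x$-excursions by others with the same first and last vertices. It is then also $x'$-saturated for all $x'\ge x$.

**Lemma 6.** There is an integer $\ell$, depending only on $p$ and $h$, with the following property. Suppose the cookies in columns $[x,x+\ell)$ are $\kappa$-elliptic. Let $\pi'$ denote weight in any environment that agrees with the given one in columns $<x+\ell$. Then for every $x$-saturated $\Gamma$,
$$\pi'(\Gamma,\ m\ge x,\ x\text{ thin})\le C\,\pi(\Gamma,\ x\le m<x+\ell).$$

*Proof.* Let $a,y$ lie in column $x$, and let $b$ be a vertex of column $x-1$ that is reachable in one step from column $x$. By (P1), there is a path from $a$ through $y$ to $b$ that stays in column $x$ until its last step. Fix one such path for each triple, and let $c_0>0$ be the least of their $p$-probabilities. Choose $\ell\ge4/c_0$, and call the columns $[x,x+\ell)$ the *window*.

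Let $q(a,b)\ge c_0$ be the probability that the $p$-walk from $a$ exits the window at $b$. The probability that it does so without visiting $y$ is at most $q(a,b)-c_0$. By optional stopping for $h$, the probability that it exits on the right is at most $2/\ell\le c_0/2$.

It suffices to fix the path outside its $x$-excursions, together with their endpoints $(a_i,b_i)$, $1\le i\le k$, where $k\ge1$. The steps from columns $<x$ then contribute a common factor to both sides, which we drop. Replacing the cookies of the window by $p$ changes each weight by a factor between $\kappa^{M|H|\ell}$ and its reciprocal. We may therefore assume that the window has no cookies. The weight on the right is then $\prod_iq(a_i,b_i)$.

For the left side, run the excursions in order. Whatever the earlier excursions did, the $i$-th one ends at $b_i$ with probability at most
$$q(a_i,b_i)+c_0/2\le2q(a_i,b_i).$$
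It ends at $b_i$ without visiting a given vertex $y$ of column $x$ with probability at most
$$q(a_i,b_i)-c_0/2\le(1-c_0/2)\,q(a_i,b_i).$$
If $x$ is thin, some $y$ is avoided by all but at most $2M$ of the excursions. So the weight on the left is at most
$$|H|\sum_{s\le 2M}\binom ks2^s(1-c_0/2)^{k-s}\ \prod_iq(a_i,b_i).$$
The factor in front of the product is bounded in $k$. ∎

Call column $x$ **good** if the cookies in $[x,x+\ell)$ are $\kappa$-elliptic. Let $\omega^N$ keep only the cookies in columns $[1,N+\ell]$. Write $\pi^N$ and $\pi^+$ for weights in $\omega^N$ and $\omega^+$.

**Corollary 7.** (a) If $x_0\ge1$ and $\Gamma$ is $x_0$-saturated, then
$$\pi^N(\Gamma,\ \text{some good column in }[x_0,N]\text{ is thin})\le C\,\pi^+(\Gamma).$$

(b) Suppose all columns are good and $\Gamma$ is 1-saturated. Let $J$ be the number of thin columns in $[1,m]$. Then
$$\sum_{\gamma\in\Gamma}\pi(\gamma)\,(1+J(\gamma))^D\le C\,\pi(\Gamma).$$

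*Proof.* (a) Paths with $m<N$ have the same weight in both environments. For the other paths, sum Lemma 6 over the good columns $x\in[x_0,N]$. Each path satisfies $x\le m<x+\ell$ for at most $\ell$ values of $x$.

(b) For $1\le x_1<\dots<x_q$, let $\Gamma(x_1,\dots,x_q)$ consist of the paths in $\Gamma$ for which $m\ge x_q$ and these columns are thin. This set is $x$-saturated for every $x>x_q$. By Lemma 6,
$$\sum_{x>x_q}\pi\big(\Gamma(x_1,\dots,x_q,x)\big)\le C\ell\,\pi\big(\Gamma(x_1,\dots,x_q)\big).$$
The same bound holds for $q=0$, with the sum over $x\ge1$. By induction, $\sum_\gamma\pi(\gamma)\binom{J(\gamma)}q\le(C\ell)^q\pi(\Gamma)$ for every $q$. This implies (b). ∎

## 4. Recurrence and transience

**Proposition 8.** If $\beta>0$, then $\delta\ge1$. If in addition the environment is uniformly elliptic, then $\delta>1$.

*Proof.* Fix $\kappa$ so that $\varepsilon:=\mathbb P(0\text{ is not good})<1$. Start the walk in column 0. Let $\mathbb P^N$ and $\mathbb P^+$ be its averaged laws in $\omega^N$ and $\omega^+$. Under $\mathbb P^N$ it is recurrent, and under $\mathbb P^+$ it tends to $+\infty$. We follow the walk in $\omega^N$ while it clears the good columns from right to left.

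*Step 1: targets.* Put $s_0=0$. At time $s_i$, consider the vertices in good columns of $[1,N]$ that still hold an uneaten cookie.

- If there are none, stop and put $\sigma=s_i$ and $\nu=i$.
- Otherwise choose one with maximal $h$, and call it the *target* $z_i$. Let $s_{i+1}$ be the time of the $(M+1)$-th visit to $z_i$ during $[s_i,\infty)$.

The targets are distinct, so $\nu\le|H|N$ and $\sigma<\infty$. The values $h(z_i)$ are nonincreasing. For $s_i\le t<s_{i+1}$, the vertex $z_i$ has been visited at most $2M$ times up to time $t$, so its column is thin at time $t$.

Let $\tau_j$ be the time of the $j$-th visit to columns $\{-1,0\}$. The set of paths stopped at a finite $\tau_j$ is 1-saturated. Corollary 7(a) gives, uniformly in $N$,
$$\mathbb P^N(\tau_j<\sigma)\le C\,\mathbb P^+(\tau_j<\infty)\longrightarrow0\qquad(j\to\infty). \tag{2}$$

*Step 2: a Lyapunov function.* Put $\rho_t=h(z_i)$ for $s_i\le t<s_{i+1}$, and $\rho_\sigma=0$. For $t\le\sigma$ define
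$$\Psi_t=\big(\rho_t-h(X_t)^+\big)^++\sum_{s<t}d_s\,\mathbf 1\{h(X_s)\le\rho_s\}.$$
Then $|\Psi_t|\le CN$. If the target changes at time $t+1$, then $h(X_{t+1})=\rho_t\ge\rho_{t+1}$. Hence we may always replace $\rho_{t+1}$ by $\rho_t$ in computing $\Psi_{t+1}$. For $t<\sigma$, the conditional mean of $\Psi_{t+1}-\Psi_t$ is therefore as follows.

- If $\bar X_t\le-2$, it is zero.
- If $\bar X_t\in\{-1,0\}$, it is at least $-2$.
- If $h(X_t)>\rho_t$, it is nonnegative.
- If $1\le h(X_t)\le\rho_t$, it equals the conditional mean of $(h(X_{t+1})-\rho_t)^+$. This is nonnegative. When $X_t$ is the current target, it is at least $c$, by (P2) and $\kappa$-ellipticity.

Each target is visited while it is current. Optional stopping at $\sigma\wedge\tau_j$ thus gives
$$\mathbb E^N\Psi_{\sigma\wedge\tau_j}\ge\mathbb E^N\Psi_0-2j+c\,\mathbb E^N[\nu;\ \sigma\le\tau_j].$$
Since $|\Psi|$ and $\nu$ are at most $CN$, it follows that
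$$\mathbb E^N\Psi_\sigma\ge\mathbb E^N\Psi_0-2j+c\,\mathbb E^N\nu-CN\,\mathbb P^N(\tau_j<\sigma). \tag{3}$$

Good columns have positive density, so $\mathbb E^N\Psi_0=N+o(N)$. By time $\sigma$, every cookie in a good column of $[1,N]$ has been eaten. By the maximality in the choice of targets, each of these cookies is counted in the sum defining $\Psi_\sigma$. Hence
$$\mathbb E^N\Psi_\sigma\le\delta N+2D(\varepsilon N+\ell).$$
Divide (3) by $N$, let $N\to\infty$, and then let $j\to\infty$ using (2). We obtain
$$\delta+2D\varepsilon\ \ge\ 1+c\,\liminf_{N\to\infty}\frac{\mathbb E^N\nu}{N}. \tag{4}$$
By ellipticity, $\varepsilon\to0$ as $\kappa\to0$. This proves $\delta\ge1$.

*Step 3: strict inequality.* Under uniform ellipticity we may take all columns good, so that $\varepsilon=0$. It remains to show that $\mathbb E^N\nu$ grows linearly in $N$.

Let $r\ge1$ and $1\le x\le N-r$. Let $\tau$ be the first visit to column $x$ after $T_{x+r}$. The set of paths stopped at a finite $\tau$ is $(x+r)$-saturated. By Corollary 7(a),
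$$\begin{aligned}\mathbb P^N(\text{some column in }[x+r,N]\text{ is thin at time }\tau)&\le C\,\mathbb P^+(\tau<\infty)\\&\le C\,\mathbb P(\text{no gate in }[0,r)).\end{aligned}$$
Fix $r$ so large that this is at most $\beta/2$.

Consider the event that column $x$ has an uneaten cookie at time $T_{x+r}$. It has the same probability under $\mathbb P^N$ and $\mathbb P^+$. This probability is at least $\beta$, because $M\ge2$ and each vertex of a gate is visited at most once. Such a cookie is still uneaten at time $\tau$.

So with $\mathbb P^N$-probability at least $\beta/2$, at time $\tau$ column $x$ has an uneaten cookie and no column in $[x+r,N]$ is thin. On this event $\tau<\sigma$, and the current target lies in columns $[x,x+r)$. Summing over $x$ gives $r\,\mathbb E^N\nu\ge(N-r)\beta/2$. Now (4) gives $\delta>1$. ∎

**Proof of Theorem 1(a),(b).** Let $\delta>1$. Proposition 5 gives $\beta>0$, and the reflection of Proposition 8 gives $\beta^-=0$. By the reflection of Lemma 4, the walk does not tend to $-\infty$. It is therefore unbounded to the right, and so it tends to $+\infty$. The case $\delta<-1$ is symmetric.

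In the remaining cases of (a) and (b), Proposition 8 gives $\beta=\beta^-=0$. Lemma 4 then excludes escape in either direction. ∎

## 5. The speed

In this section the environment is uniformly elliptic.

Suppose first that $|\delta|\le1$, so $\beta=\beta^-=0$. Apply Lemma 4 and (1) in both directions, with $M$ replaced by an arbitrarily large $k$. All but a vanishing fraction of the visited columns have then been visited at least $k$ times. Hence the range at time $t$ is $o(t)$, and $v=0$.

By reflection we may now assume $\delta>1$. Let $L_x$ be the number of visits to column $x$ by the walk started at $u'_g$, where $g<x$ is any gate. This does not depend on $g$, and $(L_x)$ is stationary and ergodic. If $g_1<g_2<\cdots$ are the gates to the right of the starting point, then
$$T_{g_n+1}-T_{g_1+1}=\sum_{g_1<x\le g_n}L_x .$$
During $[T_{g_n+1},T_{g_{n+1}+1})$ the walk stays in columns $(g_n,g_{n+1}]$, and $g_{n+1}/g_n\to1$. The ergodic theorem therefore gives
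$$\bar X_t/t\to v=1/\mathbb EL_0\quad\text{a.s.} \tag{5}$$

### 5.1 A two-sided estimate of the local time

For integers $k<N$ define
$$G(k,N)=\exp\Big(-\sum_{k<x<N}\frac{\delta_x}{N-x}\Big).$$

**Proposition 9.** For a.e. $\omega$ the following holds for all nonnegative weights $(w(N))_{N\ge1}$. Put
$$\phi(k)=\sum_{N>k}w(N)\,G(k,N),\qquad \Phi=\sum_{N\ge1}N\,w(N)\,G(0,N).$$

(a) If $\phi(k)\le1$ for all $k\ge0$, then $E^\omega L_0\ge c\,\Phi$.

(b) If $\phi(k)\ge1$ for all $k\ge0$, then $E^\omega L_0\le C\,\Phi$.

*Proof.* Start the walk in column $-n<0$. Let $L^{(n)}$ count its visits to column 0, and let $A^{(n)}\le L^{(n)}$ count its steps from column 0 to column 1. Once $[-n,-1]$ contains a gate, $L^{(n)}=L_0$ and $A^{(n)}$ equals a variable $A\le L_0$ that does not depend on $n$.

From each visit to column 0, the walk steps to column 1 within $|H|$ steps with conditional probability at least $c$. Each such step is counted by at most $|H|$ visits. Therefore
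$$E^\omega L^{(n)}\le C\,E^\omega A^{(n)}. \tag{6}$$

Put $t_0=T_0$. For $j\ge1$, let $t_j$ be the time of the $j$-th arrival in column 0 from column 1. Since the walk tends to $+\infty$, we have $\{t_j<\infty\}=\{A^{(n)}>j\}$. Let $m_j$ be the largest column visited by time $t_j$, with $m_j=\infty$ if $t_j=\infty$. By uniform ellipticity there is $c_N>0$, independent of $n$, such that
$$P^\omega(m_j<N)\le(1-c_N)^j. \tag{7}$$

Define
$$\Pi^N_t=\exp\Big(-\sum\frac{d(y,i)}{N-\bar y}\Big),$$
where the sum is over the cookies in columns $[1,N)$ that are uneaten at time $t$. We claim that
$$\sum_{j\ge0}E^\omega\big[\Pi^N_{t_j};\ m_j<N\big]\asymp N\,G(0,N). \tag{8}$$

For $N=1$ both sides equal 1, so let $N\ge2$. Let $g$ be one of the two functions
$$g_1=N+3-h,\qquad g_2=(N-h)^+.$$
For each cookie in columns $[1,N)$ put
$$\lambda(y,i)=\frac1{g(y)}\sum_z\omega(y,i,z)\,g(z).$$
On these columns $g\ge c$, each step changes $g$ by less than 2, and a step that does not decrease $g$ has probability at least $c$. Thus $c\le\lambda\le C$. Also $\lambda(y,i)=1-d(y,i)/g(y)$ when $\bar y\le N-2$. It follows that
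$$\Big|\log\lambda(y,i)+\frac{d(y,i)}{N-\bar y}\Big|\le\frac C{(N-\bar y)^2}.$$
These errors are summable. Hence the product $\Lambda_t$ of $\lambda(y,i)$ over the uneaten cookies in columns $[1,N)$ satisfies $\Lambda_t\asymp\Pi^N_t$.

Let $Y_t=g(X_t)\Lambda_t$, and consider a step from columns $[1,N)$. If the step eats a cookie, it preserves the conditional mean of $Y$, by the definition of $\lambda$. If it is a $p$-step, it preserves the mean for $g_1$ and does not decrease it for $g_2$.

Let $e_j$ be the first entrance into column 1 after $t_j$, and put $a_j=E^\omega[Y_{t_j};m_j<N]$. On $\{m_j<N\}$, the process $Y$ is bounded during $[e_j,t_{j+1}\wedge T_N]$. At time $T_N$ it is positive for $g_1$ and zero for $g_2$. Optional stopping gives
$$E^\omega[Y_{e_j};m_j<N]\ge a_{j+1}\ \text{ for }g_1,\qquad E^\omega[Y_{e_j};m_j<N]\le a_{j+1}\ \text{ for }g_2.$$
The product $\Lambda$ does not change between $t_j$ and $e_j$. So for both choices of $g$,
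$$Y_{t_j}-Y_{e_j}=\big(h(X_{e_j})-h(X_{t_j})\big)\Lambda_{t_j}\asymp\Pi^N_{t_j}.$$
The $j$-th term in (8) is therefore at most $C(a_j-a_{j+1})$ for $g_1$, and at least $c(a_j-a_{j+1})$ for $g_2$. In both cases $a_0\asymp NG(0,N)$, and $a_j\to0$ by (7). Summing over $j$ proves (8).

Next let $J_j$ be the number of thin columns in $[1,m_j]$ at time $t_j$. The columns beyond $m_j$ are untouched, and a column with an uneaten cookie is thin. On $\{m_j<N\}$ we thus have
$$\big|\log\Pi^N_{t_j}-\log G(m_j,N)\big|\le D\sum_{i=1}^{J_j}\frac1i\le D+D\log(1+J_j). \tag{9}$$
The set of paths stopped at a finite $t_j$ is 1-saturated. Corollary 7(b) and Jensen's inequality give
$$E^\omega[(1+J_j)^D\mid t_j<\infty]\le C,\qquad E^\omega[(1+J_j)^{-D}\mid t_j<\infty]\ge c. \tag{10}$$

To prove (b), multiply (8) by $w(N)$ and sum over $N$. By (9) and (10),
$$C\Phi\ge\sum_jE^\omega\big[(1+J_j)^{-D}\phi(m_j);\ t_j<\infty\big]\ge c\,E^\omega A^{(n)}.$$
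Now use (6) and Fatou's lemma as $n\to\infty$.

To prove (a), sum only over $N\le N_0$. By (7)–(10),
$$\begin{aligned}\sum_{N\le N_0}Nw(N)G(0,N)&\le C\sum_jE^\omega[(1+J_j)^D;\ m_j<N_0]\\&\le C\sum_j\min\big\{P^\omega(A^{(n)}>j),\ N_0^D(1-c_{N_0})^j\big\}.\end{aligned}$$
By dominated convergence, the limit of the last expression as $n\to\infty$ is at most $CE^\omega A\le CE^\omega L_0$. Finally let $N_0\to\infty$. ∎

### 5.2 Proof of Theorem 2(a)

It remains to treat $1<\delta\le2$. Suppose that $v>0$, so that $\mathbb EL_0<\infty$. Fix $b\in(1,\delta)$. In this subsection and the next, constants may depend on $b$.

Put $\gamma_n=G(-n,0)$. By the ergodic theorem and summation by parts, $\gamma_n=n^{-\delta+o(1)}$ a.s. Hence
$$Z_N=\max_{n\ge1}n^b\,G(N-n,N)$$
is a stationary sequence with values in $[1,\infty)$. The weights $w(N)=1/Z_N$ satisfy $\phi\le\sum_nn^{-b}<\infty$. Proposition 9(a) and stationarity give
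$$\sum_{n\ge1}n\,\mathbb E[\gamma_n/Z_0]<\infty. \tag{11}$$

We first deduce that $\mathbb E\log Z_0<\infty$. Let $n_*$ be the least maximizer in the definition of $Z_0$. Since $|\delta_x|\le D$, we have $\gamma_n\ge c\gamma_{n_*}$ for $n_*\le n\le2n_*$. Therefore
$$\sum_nn\gamma_n/Z_0\ge c\,n_*^{2-b}.$$
By (11), $\mathbb En_*^{2-b}<\infty$. Since $b<2$ and $Z_0\le Cn_*^{b+D}$, it follows that $\mathbb E\log Z_0<\infty$.

Jensen's inequality now gives
$$\mathbb E[\gamma_n/Z_0]\ge\exp\Big(-\delta\sum_{i<n}\frac1i-\mathbb E\log Z_0\Big)\ge c'\,n^{-\delta}$$
for some $c'>0$ independent of $n$. Since $\delta\le2$, this contradicts (11). ∎

### 5.3 Proof of Theorem 2(b),(c)

The hypothesis of (b) implies $\delta\ge b>2$. Define
$$V_k=\sup_{n\ge0}\Big(bn-\sum_{k-n<x\le k}\delta_x\Big),\qquad r_k=\lceil V_k\rceil+1,\qquad b'=b+D+1.$$
The expression inside the supremum starts at zero and has increments at most $b'$. So it is positive for at least $V_k/b'$ values of $n$. The hypothesis therefore gives $\mathbb Er_0<\infty$. Also $V_{k+1}=(V_k+b-\delta_{k+1})^+$, so $|r_{k+1}-r_k|\le b'$.

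Define $w$ by letting each $k\ge0$ contribute the mass $1/\big(r_k\,G(k,k+r_k)\big)$ at the point $N=k+r_k$. For $0\le j\le k$,
$$\frac{G(j,k+r_k)}{G(k,k+r_k)}=\exp\Big(-\sum_{i=0}^{k-j-1}\frac{\delta_{k-i}}{r_k+i}\Big). \tag{12}$$

We first bound $\phi$ from below. Fix $j\ge0$. There are at least $r_j/(2b')$ integers $k$ with $0\le k-j\le r_j/(2b')$. Each of them satisfies $k-j\le r_k\le3r_j/2$, so (12) is at least $e^{-D}$. Hence $\phi(j)\ge e^{-D}/(3b')$.

We next bound $\Phi$ from above. All partial sums of $(\delta_{k-i}-b)_{i\ge0}$ are at least $-r_k$. Summation by parts gives
$$\sum_{i<k}\frac{\delta_{k-i}}{r_k+i}\ge b\log\frac{r_k+k}{r_k}-1.$$
Using (12) with $j=0$, and then stationarity, we get
$$\mathbb E\Phi\le e\sum_{k\ge0}\mathbb E\Big(\frac{r_k}{r_k+k}\Big)^{b-1}=e\,\mathbb E\sum_{k\ge0}\Big(\frac{r_0}{r_0+k}\Big)^{b-1}\le e\Big(1+\frac{\mathbb Er_0}{b-2}\Big)<\infty.$$
Proposition 9(b) and (5) give $v>0$. This proves (b).

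For (c), let $\alpha(k)$ be the strong mixing coefficients and put $S_n=\delta_1+\dots+\delta_n$. For a bounded stationary sequence with $\sum\alpha(k)<\infty$, the standard fourth-moment bound [13, Chapter 2] gives
$$\mathbb E(S_n-\delta n)^4=O\Big(n^2+n\sum_{k\le n}k^2\alpha(k)\Big).$$
After division by $n^4$, the right side is summable in $n$. By Markov's inequality, the hypothesis of (b) holds for every $b\in(2,\delta)$. Part (a) and reflection complete the proof. ∎

## 6. A transient walk with δ = 1

We prove Theorem 1(c). We first construct a stationary ergodic sequence $\delta_x\in[\frac12,\frac32]$ with mean 1 such that, with $G$ as in Section 5.1,
$$\Sigma_N:=\sum_{k<N}G(k,N)<\infty\quad\text{a.s.} \tag{13}$$

Let $\theta$ be a Haar-distributed 2-adic integer. Translation by 1 is ergodic for this measure. For $k\ge2$ put $n_k=2^{16^k}$ and $l_k=2^{-k}n_k$, and define
$$f_k(x)=4^{-k}-2^{-k}\,\mathbf 1\{(\theta+x)\bmod n_k<l_k\},\qquad \delta_x=1+\sum_{k\ge2}f_k(x).$$
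Each $f_k$ is periodic, has mean zero and satisfies $|f_k|\le2^{-k}$. Its sum over any interval has absolute value at most $2^{-k}l_k$.

With probability at least $1-2^{1-k}$, the function $f_k$ equals $4^{-k}$ throughout $[-l_k,-1]$. By Borel–Cantelli, a.s. this holds for all large $k$. For these $k$, the sums $F_k(n)=\sum_{j=1}^nf_k(-j)/j$ satisfy
$$F_k(n)\ge4^{-k}\log n\quad(n\le l_k),\qquad F_k(n)\ge4^{-k}\log l_k-2^{-k}\ge0\quad(n>l_k).$$
The second bound uses summation by parts. For each of the finitely many other $k$, the sequence $F_k$ is bounded.

Given a large $n$, choose $k$ with $l_{k-1}<n\le l_k$. Then $\log n\ge c\,16^k$, so $F_k(n)\ge\sqrt{c\log n}$. Hence
$$G(-n-1,0)\le C(\theta)\,n^{-1}e^{-\sqrt{c\log n}}.$$
This is summable, which proves (13).

Note that $\Sigma_N\ge1$. Put $\epsilon_x=1/(20\,\Sigma_{x+1})$, and give site $x$ two cookies with drifts
$$d(x,1)=1-\epsilon_x,\qquad d(x,2)=\delta_x-1+\epsilon_x .$$
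A cookie of drift $d$ sends the walk to the right with probability $(1+d)/2$. This environment is stationary, ergodic and elliptic. It has $\delta=1$ and $|d(x,2)|\le3/4$.

Start the walk at 1 and fix $N\ge2$. As in the proof of (8),
$$Y_t=(N-X_t)\prod_{\substack{(x,i)\text{ uneaten}\\0<x<N}}\Big(1-\frac{d(x,i)}{N-x}\Big)$$
is a nonnegative martingale until $T_0\wedge T_N$. The factor belonging to the cookie $(N-1,1)$ is $\epsilon_{N-1}$. Applying $1-u\le e^{-u}$ to the other factors gives
$$Y_0\le eN\epsilon_{N-1}G(0,N).$$

Suppose the walk hits 0, and its maximum before doing so is $N-1$. Then each of the sites $1,\dots,N-2$ has been left at least twice, and $N-1$ has been left at least once. So $Y_{T_0}\ge N/4$. This event therefore has quenched probability at most $4e\,\epsilon_{N-1}G(0,N)$. Summing over $N$ and using stationarity,
$$\mathbb P(T_0<\infty)\le\frac{4e}{20}\sum_{N\ge2}\mathbb E\frac{G(0,N)}{\Sigma_N}=\frac{4e}{20}\,\mathbb E\sum_{N\ge2}\frac{G(-N,0)}{\Sigma_0}\le\frac{4e}{20}<1.$$
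Thus $\beta>0$. The reflection of Proposition 8 gives $\beta^-=0$. As in Section 4, the walk tends to $+\infty$ a.s. ∎

## 7. Proof of Theorem 3

Given Proposition 8 and Lemma 4, we can follow the martingale scheme of [7, 8]. Write $U_t=h(X_t)-h(X_0)$ and $\mathcal R_t=\max_{s\le t}U_s-\min_{s\le t}U_s$.

Since $|\delta|<1$, we have $\beta=\beta^-=0$. Apply Lemma 4, (1) and the ergodic theorem in both directions. They give $\Delta_t=\delta\mathcal R_t+\mathcal E_t$, where $\mathcal E_t=o(\mathcal R_t)$ a.s. Fix $\omega$ for which this holds $P^\omega$-a.s. Then
$$U_t=\mathcal M_t+\delta\mathcal R_t+\mathcal E_t, \tag{14}$$
where $\mathcal M$ is a $P^\omega$-martingale with bounded increments.

Over any time interval $I$, the range $\mathcal R$ increases by at most the oscillation $\operatorname{osc}_IU$. Hence
$$(1-|\delta|)\operatorname{osc}_IU\le\operatorname{osc}_I\mathcal M+2\max_I|\mathcal E|. \tag{15}$$
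Taking $I=[0,n]$ and using Doob's inequality shows that $\mathcal R_n/\sqrt n$ is tight. It follows that $\max_{t\le n}|\mathcal E_t|/\sqrt n\to0$ in probability.

At most $M|H|(\mathcal R_n+2)$ of the first $n$ steps eat a cookie. Every other step has conditional variance $\eta^2$. By the martingale functional central limit theorem, $\mathcal M_{\lfloor n\cdot\rfloor}/(\eta\sqrt n)$ converges to Brownian motion. By (15), the rescaled pairs $(U,\mathcal M)$ are tight, with continuous limit points $(W,B)$.

The rescaled martingales are bounded in $L^2$ at each time. So $B$ is a martingale, and hence a Brownian motion, in the filtration generated by $(W,B)$. Passing to the limit in (14) gives the equation in Theorem 3.

For $\alpha_1,\alpha_2<1$, the equation $W=B+\alpha_1\sup W+\alpha_2\inf W$ has a pathwise unique solution, and this solution is adapted to $B$ [4]. Taking $\alpha_1=\delta$ and $\alpha_2=-\delta$ identifies the limit law. Since $U_t-\bar X_t$ is bounded, the theorem follows. ∎

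## References

1. G. Amir, N. Berger, T. Orenshtein. Zero-one law for directional transience of one dimensional excited random walks. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016), 47–57.
2. G. Amir, T. Orenshtein. Excited mob. arXiv:1307.6052.
3. A.-L. Basdevant, A. Singh. On the speed of a cookie random walk. *Probab. Theory Related Fields* 141 (2008), 625–645.
4. L. Chaumont, R. A. Doney. Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion. *Probab. Theory Related Fields* 113 (1999), 519–534.
5. A. Collevecchio, K. Hamza, T.-M. Nguyen. Long range one-cookie random walk with positive speed. arXiv:2011.00493.
6. B. Davis, J. Peterson. Excited random walks with non-nearest neighbor steps. arXiv:1504.05124.
7. D. Dolgopyat. Central limit theorem for excited random walk in the recurrent regime. *ALEA* 8 (2011), 259–268.
8. D. Dolgopyat, E. Kosygina. Scaling limits of recurrent excited random walks on integers. *Electron. Commun. Probab.* 17 (2012), no. 35.
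9. E. Kosygina, M. Zerner. Positively and negatively excited random walks on integers, with branching processes. *Electron. J. Probab.* 13 (2008), 1952–1979.
10. E. Kosygina, M. Zerner. Excited random walks: results, methods, open problems. *Bull. Inst. Math. Acad. Sin. (N.S.)* 8 (2013), 105–157.
11. T. Mountford, L. Pimentel, G. Valle. On the speed of the one-dimensional excited random walk in the transient regime. *ALEA* 2 (2006), 279–296.
12. T.-M. Nguyen. Speed of excited random walks with long backward steps. *J. Stat. Phys.* (2022).
13. E. Rio. *Asymptotic Theory of Weakly Dependent Random Processes.* Springer, 2017.
14. N. Travers. Excited random walk in a Markovian environment. *Electron. J. Probab.* 23 (2018), no. 43.
15. M. Zerner. Multi-excited random walks on integers. *Probab. Theory Related Fields* 133 (2005), 98–122.
16. M. Zerner. Recurrence and transience of excited random walks on $\mathbb Z^d$ and strips. *Electron. Commun. Probab.* 11 (2006), 118–128.
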